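# A short, self-contained proof of the Ache–Chang trace inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp fourth-order Sobolev trace inequalities of Ache and Chang on the unit ball of $\mathbb R^d$, for all $d\ge4$ and with all cases of equality. Earlier proofs quote the sharp inequalities of Lieb and Beckner. Ours uses only calculus and basic facts about spherical harmonics. The sharp constant is found by applying the inequality, with its best constant still unknown, to the functions $(1\pm tx_i)f$.

## 1. Introduction

Let $B\subset\mathbb R^d$ be the open unit ball, $S=\partial B$ and $n=d-1$. Let $d\sigma$ be surface measure on $S$ and $d\xi=d\sigma/|S|$. The norms $\|\cdot\|_p$, the inner product $\langle\cdot,\cdot\rangle$ and the mean $\bar f$ refer to $d\xi$. All functions are real.

**Theorem** (Ache–Chang [1, Theorems A and B]). *Let $d\ge4$, $v\in C^\infty(\overline B)$ and $f=v|_S$. Suppose that $\partial_rv=-\frac{d-4}{2}f$ on $S$, and put*
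$$
\mathcal A(v)=\int_B(\Delta v)^2\,dx+2\int_S|\nabla_Sf|^2\,d\sigma+\frac{d(d-4)}2\int_Sf^2\,d\sigma .
$$

**(A)** *If $d>4$, then*
$$
\frac{d(d-2)(d-4)}4\,|S|^{\frac3{d-1}}\Big(\int_S|f|^{\frac{2(d-1)}{d-4}}d\sigma\Big)^{\frac{d-4}{d-1}}\le\mathcal A(v).
$$
*Equality holds if and only if $\Delta^2v=0$ and $f=c\,(1-a\cdot x)^{-(d-4)/2}$ with $c\in\mathbb R$, $a\in B$.*

**(B)** *If $d=4$, then*
$$
\log\Big(\frac1{2\pi^2}\int_Se^{3(f-\bar f)}d\sigma\Big)\le\frac3{16\pi^2}\,\mathcal A(v).
$$
*Equality holds if and only if $\Delta^2v=0$ and $f=c-\log(1-a\cdot x)$ with $c\in\mathbb R$, $a\in B$.*

The 2015 preprint of [1] prints $-(d-4)/4$ for the Neumann coefficient and for the exponent of the extremals in (A). These are misprints for $-(d-4)/2$; compare [3, Theorem 1.2]. With the printed coefficient, the inequality fails for $v=1+\frac{d-4}8(1-|x|^2)$.

### Previous proofs

The known proofs have two parts.

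The first part bounds $\mathcal A(v)$ below by a third-order energy of $f$. Ache and Chang use scattering theory, and Case [2] uses conformally covariant boundary operators. Ngô, Nguyen and Phan [3] give one proof through the half-space and another by Beckner's method of spherical harmonics. The latter is the simplest proof known to me. Higher-order versions appear in [3, 4, 5].

The second part is the sharp inequality for that energy, which is quoted from Lieb [6] and Beckner [7]. This is where the difficulty lies. Its proofs are of three kinds.

- Lieb [6] and Carlen–Loss [8] use the Riesz rearrangement inequality and its strict form.
- Frank–Lieb [9] start from the existence of an optimizer, which needs rearrangement or a compactness theorem at the critical exponent. They center the optimizer and analyze its second variation with the Funk–Hecke formula. Case [10] and Yan [11] do the last step with commutator identities.
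- Hang–Wang [12] obtain the constant from optimizers of subcritical problems, a Kazdan–Warner type identity and a passage to the limit. They treat the CR sphere and note that the method adapts to the round sphere.

### What is new

The theorem is known; the contribution is the proof. It includes both parts and simplifies them in three ways.

1. **No existence theorem is needed.** Estimate (6) below holds for every normalized, centered function, and it gives both the sharp constant and the extremals. There is no rearrangement, no compactness in a function space and no Euler–Lagrange equation. To my knowledge this argument is new.
2. **The second variation is not computed exactly.** The Funk–Hecke and commutator calculations are replaced by the observation that the ratio of consecutive eigenvalues decreases (Lemma 3).
3. **The passage from the ball to the sphere is Bessel's inequality** (Lemma 1). No boundary value problem has to be solved.

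Several ideas are borrowed. Centering and testing with coordinate functions come from Hersch [13], Onofri [14], Chang–Yang [15] and Frank–Lieb [9]. A remainder like the one in Lemma 3 is used in [12]. Lemma 4 is standard, and we prove it by the methods of [16] and [17]. In dimension four, the limiting procedure goes back to [7] (see also [18]), and the equality argument follows [14, 15].

### Spherical harmonics

Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$, with $\mathcal H_{-1}=0$, and let $f_k$ be the component of $f$ in $\mathcal H_k$. We use the following standard facts.

- On $\mathcal H_k$ we have $-\Delta_S=k(k+n-1)$.
- If $f$ is smooth, then $\sum_k f_k$ converges to $f$ in $C^\infty(S)$.
- Multiplication by a linear function maps $\mathcal H_k$ into $\mathcal H_{k-1}\oplus\mathcal H_{k+1}$.

## 2. From the ball to the sphere

**Lemma 1.** *Let $v$ be as in the Theorem and $\beta=(d-4)/2$. Then*
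$$
\mathcal A(v)\ge2|S|\sum_{k\ge0}(k+\beta)(k+\beta+1)(k+\beta+2)\,\|f_k\|_2^2, \tag{1}
$$
*with equality if and only if $\Delta^2v=0$.*

*Proof.* Let $Y$ run through an orthonormal basis of each $\mathcal H_k$. The polynomials $H=r^kY$ form an orthogonal basis of the closed subspace of harmonic functions in $L^2(B)$. Polar coordinates and Green's formula give
$$
\int_BH^2\,dx=\frac{|S|}{2k+d},\qquad
\int_BH\,\Delta v\,dx=\int_S(H\partial_rv-v\,\partial_rH)\,d\sigma=-(k+\beta)|S|\langle f,Y\rangle .
$$
By Bessel's inequality,
$$
\int_B(\Delta v)^2dx\ge|S|\sum_k(2k+d)(k+\beta)^2\|f_k\|_2^2,
$$
with equality exactly when $\Delta v$ is harmonic. Now add the boundary terms of $\mathcal A$, using
$$
2k+d=2(k+\beta+2),\qquad 2k(k+d-2)+\tfrac{d(d-4)}2=2(k+\beta)(k+\beta+2).\qquad\square
$$

Equality in (1) is attained for every smooth $f$. If $h$ is the harmonic extension of $f$, then $v=h+\frac12(1-|x|^2)(x\cdot\nabla h+\beta h)$ is biharmonic and has the required boundary data. For $f=1$ this is $v=1+\frac{d-4}4(1-|x|^2)$.

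## 3. The inequality on the sphere

Fix $0<\alpha<n/2$ and put $q=n/\alpha>2$. Define
$$
r_k=\frac{k+n-\alpha}{k+\alpha},\qquad\lambda_0=1,\qquad\lambda_{k+1}=r_k\lambda_k,\qquad
E(f,g)=\sum_k\lambda_k\langle f_k,g_k\rangle ,
$$
and write $E(f)=E(f,f)$. Then $E(f)=\bar f^{\,2}+E(f-\bar f)$, and
$$
q-1=r_0>r_1>r_2>\dots>1. \tag{2}
$$

Since $r_k=1+\frac{n-2\alpha}{k+\alpha}$, we have $\lambda_k\asymp(1+k)^{n-2\alpha}$. The ordinary Sobolev embedding $H^{n/2-\alpha}(S)\subset L^q(S)$, with an unspecified constant, therefore says that
$$
\Lambda:=\inf\{E(f):f\in C^\infty(S),\ \|f\|_q=1\}>0. \tag{3}
$$
The Appendix recalls the short proof of this textbook fact. Taking $f=1$ shows that $\Lambda\le1$.

**Proposition 2** (Lieb, Beckner). *For $f\in C^\infty(S)$ we have $\|f\|_q^2\le E(f)$. Equality holds if and only if $f=c\,(1-a\cdot x)^{-\alpha}$ with $c\in\mathbb R$, $a\in B$.*

We prove this after two lemmas.

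**Lemma 3.** *With $\kappa=r_0-r_1>0$, every smooth $f$ satisfies*
$$
\sum_{i=1}^dE(x_if)\le(q-1)E(f)-\kappa\,E(f-\bar f).
$$

*Proof.* If $j\ne k$, the sets of degrees $\{j-1,j+1\}$ and $\{k-1,k+1\}$ share at most one element. Hence $\sum_iE(x_if_j,x_if_k)$ is a multiple of $\sum_i\langle x_if_j,x_if_k\rangle=\langle f_j,f_k\rangle=0$.

Since $\lambda_k$ increases with $k$, we also have $E(x_if_k)\le\lambda_{k+1}\|x_if_k\|_2^2$. Summing and using (2),
$$
\sum_iE(x_if)\le\sum_kr_k\lambda_k\|f_k\|_2^2\le r_0\bar f^{\,2}+r_1E(f-\bar f)=r_0E(f)-\kappa E(f-\bar f).\qquad\square
$$

Next we introduce the conformal dilations of $S$. For $e\in S$ and $t\in\mathbb R$, write $z=e\cdot x$ and $x^\perp=x-ze$, and set
$$
N_t=\cosh t+z\sinh t,\qquad\Phi_t(x)=\frac{x^\perp+\dot N_t\,e}{N_t},\qquad T_tf=N_t^{-\alpha}\,f\circ\Phi_t ,
$$
where the dot is $\partial_t$.

We have $\Phi_0=\mathrm{id}$ and $\dot\Phi_t=e-(e\cdot\Phi_t)\Phi_t$, so $\Phi_t$ is the flow of $\nabla_Sz$. This field has divergence $-nz$, and $z\circ\Phi_t=\dot N_t/N_t$. Hence $\Phi_t$ has Jacobian $N_t^{-n}$. It follows that $T_t$ is a one-parameter group that preserves $\|\cdot\|_q$.

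Call a density $\rho$ *centered* if $\int_Sx\,\rho\,d\xi=0$.

**Lemma 4.** (a) *$E(T_tf)=E(f)$ for smooth $f$.*

(b) *If $\rho\ge0$ is continuous and not identically zero, then $N_t^{-n}\rho\circ\Phi_t$ is centered for some $e$ and $t$.*

*Proof.* (a) The generator of $T_t$ is
$$
Xf=\nabla_Sz\cdot\nabla_Sf-\alpha zf=\tfrac12\big(\Delta_S(zf)-z\Delta_Sf+(n-2\alpha)zf\big).
$$
Let $Y\in\mathcal H_k$ and $Z\in\mathcal H_j$. By the second expression, $\langle XY,Z\rangle$ is a multiple of $\langle zY,Z\rangle$, so it vanishes unless $|j-k|=1$. If $j=k+1$, the two eigenvalues of $-\Delta_S$ differ by $2k+n$, and we get
$$
\langle XY,Z\rangle=-(k+\alpha)\langle zY,Z\rangle,\qquad\langle Y,XZ\rangle=(k+n-\alpha)\langle zY,Z\rangle .
$$
Since $(k+\alpha)\lambda_{k+1}=(k+n-\alpha)\lambda_k$, we have $E(XY,Z)+E(Y,XZ)=0$ in all cases. Thus $X$ is skew-symmetric for $E$, and $\frac d{dt}E(T_tf)=2E(XT_tf,T_tf)=0$.

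(b) Consider the smooth function
$$
F(p)=\int_S\log\big(\sqrt{1+|p|^2}+p\cdot x\big)\,\rho\,d\xi,\qquad p\in\mathbb R^d .
$$
It tends to $+\infty$ as $|p|\to\infty$, because
$$
F(p)\ge\|\rho\|_1\log|p|-\|\rho\|_\infty\|\log(1+x_1)\|_1 .
$$
So $F$ has a minimum point, which we write as $p=e\sinh s$. At this point
$$
0=\nabla F(p)=\int_S\frac{x^\perp+(\dot N_s/\cosh s)\,e}{N_s}\,\rho\,d\xi .
$$
The components parallel and perpendicular to $e$ vanish separately, so $\int_S\Phi_s\,\rho\,d\xi=0$. The substitution $x\mapsto\Phi_{-s}(x)$ gives the claim with $t=-s$. $\square$

*Proof of Proposition 2.* Let $f$ be any smooth function such that $d\mu=|f|^qd\xi$ is a centered probability measure. Since $\int x_i\,d\mu=0$, Taylor's formula gives, for $|t|\le\frac12$,
$$
\|(1+tx_i)f\|_q^2=\Big(\int_S(1+tx_i)^q\,d\mu\Big)^{2/q}=1+(q-1)\,t^2\int_Sx_i^2\,d\mu+O(|t|^3). \tag{4}
$$
The error is *uniform in $f$*. Indeed, $\frac12\le1+tx_i\le\frac32$ and $\mu$ has mass one, so the third $t$-derivative is bounded in terms of $q$ alone.

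Let $0<t\le\frac12$. Apply $E(g)\ge\Lambda\|g\|_q^2$ to $g=(1\pm tx_i)f$, average over the sign and sum over $i$. By (4) and $\sum_i x_i^2=1$,
$$
d\,E(f)+t^2\sum_iE(x_if)\ge\Lambda\big(d+(q-1)t^2\big)-Ct^3, \tag{5}
$$
where $C$ depends only on $d$ and $q$. Insert Lemma 3 and divide by $t^2$:
$$
\boxed{\ \kappa\,E(f-\bar f)\le\Big(\frac d{t^2}+q-1\Big)\big(E(f)-\Lambda\big)+Ct\qquad\text{for }0<t\le\tfrac12.\ } \tag{6}
$$

*The constant.* Choose smooth $u_m$ with $\|u_m\|_q=1$ and $E(u_m)\to\Lambda$. By Lemma 4 we may assume that each $|u_m|^q$ is centered. Apply (6) to $u_m$, let $m\to\infty$, and then let $t\to0$. This gives $E(u_m-\bar u_m)\to0$. By (3),
$$
1=\|u_m\|_q\le|\bar u_m|+\|u_m-\bar u_m\|_q\le E(u_m)^{1/2}+\Lambda^{-1/2}E(u_m-\bar u_m)^{1/2}\longrightarrow\Lambda^{1/2}.
$$
Hence $\Lambda=1$.

*Equality.* Suppose $E(f)=\|f\|_q^2=1$. Choose $e$ and $s$ so that $|T_sf|^q$ is centered. Applying (6) to $T_sf$ and letting $t\to0$ shows that $T_sf$ is constant. So $f$ is a multiple of $T_{-s}1=N_{-s}^{-\alpha}$, and hence of $(1-a\cdot x)^{-\alpha}$ with $a=e\tanh s$.

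Conversely, every $a\in B$ has this form, and $T_{-s}1$ gives equality by Lemma 4(a). $\square$

*Proof of (A).* Take $\alpha=\beta=(d-4)/2$. Then $q=\frac{2(d-1)}{d-4}$ and $n-\alpha=\alpha+3$, so
$$
\lambda_k=\frac{(k+\alpha)(k+\alpha+1)(k+\alpha+2)}{\alpha(\alpha+1)(\alpha+2)},\qquad
c_d:=2\alpha(\alpha+1)(\alpha+2)=\frac{d(d-2)(d-4)}4 .
$$
Lemma 1 and Proposition 2 give
$$
\mathcal A(v)\ge c_d|S|\,E(f)\ge c_d|S|\,\|f\|_q^2=c_d|S|^{\frac3{d-1}}\Big(\int_S|f|^q\,d\sigma\Big)^{2/q}.
$$
The two equality conditions are the ones stated in (A). $\square$

## 4. Dimension four

Now $n=3$ and $|S|=2\pi^2$. Put
$$
P(f)=\sum_kk(k+1)(k+2)\|f_k\|_2^2,\qquad D(f)=\tfrac34P(f)+3\bar f-\log\int_Se^{3f}d\xi .
$$
Lemma 1 says that $\frac3{16\pi^2}\mathcal A(v)\ge\frac34P(f)$, with equality exactly when $\Delta^2v=0$. To prove (B), it remains to show that $D\ge0$ and that $D$ vanishes exactly on the functions $c-\log(1-a\cdot x)$.

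*The inequality.* Let $\alpha\downarrow0$ in Section 3, and write $E_\alpha$ for $E$. For $k\ge1$,
$$
\alpha\lambda_k=(3-\alpha)\prod_{j=1}^{k-1}\frac{j+3-\alpha}{j+\alpha}\ \nearrow\ \tfrac12k(k+1)(k+2).
$$
Since $(e^{\alpha f}-1)/\alpha\to f$ in $C^\infty(S)$, dominated convergence gives
$$
E_\alpha(e^{\alpha f})=1+\alpha\big(2\bar f+\tfrac12P(f)\big)+o(\alpha).
$$
Also $\|e^{\alpha f}\|_{3/\alpha}^2=\big(\int_Se^{3f}d\xi\big)^{2\alpha/3}$. Therefore, by Proposition 2,
$$
D(f)=\lim_{\alpha\downarrow0}\frac3{2\alpha}\Big(E_\alpha(e^{\alpha f})-\|e^{\alpha f}\|_{3/\alpha}^2\Big)\ge0. \tag{7}
$$

*Equality.* Adding a constant to $f$ does not change $D$. By (7) and Lemma 4(a), neither does the one-parameter group $f\mapsto f\circ\Phi_t-\log N_t$. These operations carry $0$ to exactly the functions $c-\log(1-a\cdot x)$, so $D$ vanishes on them.

Conversely, let $D(f)=0$. By the same operations and Lemma 4(b), we may assume that $d\mu=e^{3f}d\xi$ is a centered probability measure. We must show that $f=0$.

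Since $f$ minimizes $D$, the quadratic form
$$
Q(\psi,\psi)=\frac19\,\frac{d^2}{ds^2}\Big|_{s=0}D(f+s\psi)=\tfrac16P(\psi)-\int_S\psi^2d\mu+\Big(\int_S\psi\,d\mu\Big)^2
$$
is nonnegative on $C^\infty(S)$. Because $x_i\in\mathcal H_1$ and $\mu$ is centered,
$$
Q(x_i,\psi)=\int_Sx_i\,\psi\,(1-e^{3f})\,d\xi .
$$
Thus $\sum_iQ(x_i,x_i)=\int_S(1-e^{3f})\,d\xi=0$, and so each $Q(x_i,x_i)$ is zero. By the Cauchy–Schwarz inequality for $Q$, we get $Q(x_i,\psi)=0$ for every $\psi$. Hence $x_i(1-e^{3f})=0$ for every $i$, and $f=0$. This proves (B). $\square$

## Appendix. The non-sharp embedding (3)

This is the frequency-splitting argument of Chemin and Xu [19]. It uses the standard bounds $\|f_k\|_\infty^2\le(\dim\mathcal H_k)\|f_k\|_2^2$ and $\dim\mathcal H_k\le C(1+k)^{n-1}$. Constants depend only on $n$ and $\alpha$.

Let $E(f)=1$ and $R>0$. By Cauchy–Schwarz,
$$
\Big\|\sum_{1+k\le R}f_k\Big\|_\infty\le\Big(\sum_{1+k\le R}\frac{\dim\mathcal H_k}{\lambda_k}\Big)^{1/2}\le MR^\alpha
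$$
for some constant $M$. By Chebyshev's inequality, the set $\{|f|>2MR^\alpha\}$ has $d\xi$-measure at most $(MR^\alpha)^{-2}\sum_{1+k>R}\|f_k\|_2^2$. Since $\alpha q=n$, integrating over the level sets gives
$$
\|f\|_q^q\le C\sum_k\|f_k\|_2^2\int_0^{1+k}R^{n-1-2\alpha}\,dR\le C'E(f)=C'.\qquad\square
$$
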